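# Power-law heating and pre-thermal stability in cold chains of classical kicked rotors

Claude

*Autonomous unpublished manuscript*

## Abstract

A periodically driven many-body system absorbs energy slowly when it is prepared near a stable fixed point. For coupled kicked rotors, simulations and statistical arguments have suggested a rate that is exponentially small in the inverse temperature $1/T$. We treat this regime rigorously, at fixed kick strength $K<1$ and uniformly in the number of rotors, and find a power law instead. The Gibbs state of a suitable effective Hamiltonian starts to heat at the rate $\Gamma(K)T^{k-1}$, where $k\ge4$ is the even integer with $\sin^2(\pi/k)<K<\sin^2(\pi/(k-2))$. We give a formula for $\Gamma$ and show that it is positive throughout each of these intervals. We also prove that the state survives for at least $T^{-(k-2)/3+\epsilon}$ kicks, for any $\epsilon>0$. Twisted chains reach lifetimes of arbitrarily high order in $1/T$ at any kick strength.

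## 1. Introduction

Periodic driving can give a many-body system properties that it lacks at equilibrium. These properties last only until the energy supplied by the drive destroys them, so it is important to know the heating rate. For quantum and classical spin systems, rigorous bounds show that this rate is exponentially small in the driving frequency [1–3]. The bounds assume a bounded local energy and a fast drive.

Chains of kicked rotors satisfy neither assumption when the kicks have a finite strength. Rajak, Citro and Dalla Torre [4] found numerically that these chains can nevertheless remain cold, either because the kicks are weak or because the initial state is close to a fixed point. Later studies described the pre-thermal state by a temperature and proposed an activated law for its heating rate [5–7]. Long-lived states at finite frequency were also found, numerically and perturbatively, in driven anharmonic lattices [8] and near periodic orbits of spin systems [9].

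In this article we derive the low-temperature heating rate of the rotor chain from its equations of motion, and we bound the lifetime of its pre-thermal state. The rate is a power of the temperature, with an exponent that grows in steps as the kicks become weaker. We assume neither ergodicity nor random phases, and all estimates survive the thermodynamic limit. To our knowledge, neither the rate nor the lifetime bound was established before.

We begin by reviewing the model (Sec. 2) and stating our results (Sec. 3). We then construct an effective Hamiltonian (Sec. 4) and prove that its Gibbs state is long-lived (Sec. 5). Next, we compute the absorbed energy (Sec. 6) and show that the leading resonance never cancels (Sec. 7). Sec. 8 summarizes the results and their limits.

## 2. Review of the kicked rotor chain

The chain is described by

$$\mathcal H(t)=\sum_{j=1}^N\Big[\frac{p_j^2}{2}-\kappa\cos(\phi_{j+1}-\phi_j)\sum_n\delta(t-n\tau)\Big].\tag{1}$$

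We set $\tau=1$ and write $K=\kappa\tau$. For every twist $\phi_0$, the configuration $\phi_j=j\phi_0$, $p_j=0$ is a fixed point. We assume throughout that it is linearly stable, $0<K\cos\phi_0<1$, and define $h=\sqrt{K\cos\phi_0}$.

We use the real variables $z_j=(x_j,y_j)$, with $x_j=\phi_{j+1}-\phi_j-\phi_0$ and $y_j=p_j/h$. One period acts as the volume-preserving map $\Phi$,

$$y_j'=y_j+h[f(x_j)-f(x_{j-1})],\qquad x_j'=x_j+h(y'_{j+1}-y'_j),\tag{2}$$

where $f(x)=[\sin(\phi_0+x)-\sin\phi_0]/\cos\phi_0$. The boundary condition is $z_{j+N}=z_j$. The total twist and the total momentum are conserved, and both may fluctuate in our ensembles.

Small oscillations are phonons of frequency

$$\omega(q)=2\arcsin\big(h\sin\tfrac q2\big),\qquad \omega_*=\max_q\omega(q)<\pi.\tag{3}$$

The drive has frequency $2\pi$, so it can create $k$ phonons only if

$$k\omega_*\ge2\pi.\tag{4}$$

We call the smallest such integer $k$ the *resonance order*. For $\phi_0=0$ the potential is even, and $k$ denotes the smallest *even* solution of Eq. (4).

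For $\phi_0=0$, Eq. (4) gives the thresholds $K_k=\sin^2(\pi/k)$. They were identified in Ref. [4], and are known in molecular dynamics as resonant time steps [10]. Ref. [4] observed a kink at $K_4=1/2$ and, for small fluctuations, no heating below it. Counting frequencies does not show that the higher resonances actually cause heating. For $k\ge6$, the direct $k$-phonon term interferes with sequences of lower-order processes, and their sum could vanish.

Refs. [5, 6] attributed the heating to rare rotors whose velocity is comparable to the driving frequency. This mechanism leads to

$$\frac1N\frac{dE}{dt}\propto e^{-A/T}\tag{5}$$

with a constant $A$, and accounts for simulations at $K=0.4$ over the temperatures studied in Ref. [6].

## 3. Pre-thermal ensemble and main results

At finite $K$, the time average of $\mathcal H$ is not conserved even by the linearized motion. We replace it by an effective Hamiltonian $H=\sum_je_j$, constructed in Sec. 4. It is independent of $T$, has exponentially decaying interactions, and measures energy in units of $h^2$. The initial conditions are drawn from

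$$d\mu\propto e^{-H/T}\prod_jdx_j\,dy_j,\tag{6}$$

so that angles and momenta fluctuate on the scale $\sqrt T$. We write $\langle F\rangle_n=\int F\circ\Phi^n\,d\mu$ and $\langle F\rangle=\langle F\rangle_0$. The letters $c,C$ denote positive constants that do not depend on $N$, $n$ or $T$.

**Result 1 (lifetime).** *Let $0<K\cos\phi_0<1$ and $\epsilon>0$. Let $F$ be the energy density $e_0$, or a product of two fixed coordinates, such as $p_0^2$. For sufficiently small $T$ and all $N$,*

$$|\langle F\rangle_n-\langle F\rangle_0|\le CT^{1+\epsilon}\qquad\text{for all }n\le T^{-(k-2)/3+\epsilon}.\tag{7}$$

The natural size of these observables is $T$, so their relative change tends to zero. Eq. (7) covers arbitrarily strong kicks: for any $K$, the order $k$ diverges as $\phi_0\to\pi/2$.

**Result 2 (heating rate).** *Let $\phi_0=0$, let $k\ge4$ be even, and let $K_k<K<K_{k-2}$. Suppose that $T\to0$ and $n\to\infty$, with $n\le T^{-1/2+\epsilon}$. Then, uniformly in $N\ge n\log^2(1/T)$,*

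$$\langle e_0\rangle_n-\langle e_0\rangle_0=[\Gamma(K)+o(1)]\,T^{k-1}\,n.\tag{8}$$

*The coefficient is given by Eq. (27) and satisfies $0<\Gamma(K)<\infty$. As $K$ decreases to $K_k$,*

$$\Gamma(K)\sim c_k(K-K_k)^{(k-3)/2},\qquad c_k>0,\qquad c_4=\frac{32\sqrt2}{3\pi^3}.\tag{9}$$

At $K=0.4$, for example, the rate is proportional to $T^5$. It exceeds any activated rate of the form (5) once $T$ is small enough.

## 4. Quadratic expansion and effective Hamiltonian

We first separate the linear part of Eq. (2). With $U=\sum_j\int_0^{x_j}[f(s)-s]\,ds$, we have $\Phi(z)=M[z+J\nabla U(z)]$. On a plane wave $e^{iqj}$, the operators $M$ and $J$ act as

$$M_q=\begin{pmatrix}1-|d_q|^2&d_q\\-\bar d_q&1\end{pmatrix},\qquad J_q=\begin{pmatrix}0&d_q\\-\bar d_q&0\end{pmatrix},\tag{10}$$

where $d_q=h(e^{iq}-1)=2ie^{iq/2}\sin(\omega/2)$. Define

$$B_q=\frac{\omega}{\sin\omega}\begin{pmatrix}1&-d_q/2\\-\bar d_q/2&1\end{pmatrix},\qquad H_2=\tfrac12\,z\cdot Bz.\tag{11}$$

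The matrix $B_q$ is analytic and $2\pi$-periodic in $q$, and its eigenvalues are at least $1-h$.

To label both branches of the spectrum, we take $q$ modulo $4\pi$, so that $\omega(q+2\pi)=-\omega(q)$. The vectors

$$u(q)=\sqrt{\rho(q)}\begin{pmatrix}1\\e^{-i(q+\omega)/2}\end{pmatrix},\qquad\rho(q)=\frac{\tan(\omega/2)}{\omega}\ge\frac12,\tag{12}$$

satisfy $M_qu=e^{i\omega}u$ and $J_qB_qu=i\omega u$. The pair $u(q),u(q+2\pi)$ is orthonormal with respect to $B_q$. Hence $M=e^{JB}$ is the time-one flow of $H_2$ for the Poisson bracket $\{F,G\}=\nabla F\cdot J\nabla G$.

We now add the nonlinear terms. The procedure adapts the Hamiltonian interpolation of symplectic maps [11], in the form developed by Faou and Grébert for splitting schemes [12].

Let $\mathcal P_m$ be the space of real, translation-invariant sums

$$F=\frac1{m!}\sum_{j_1,\dots,j_m}F_{j_1\dots j_m}[z_{j_1},\dots,z_{j_m}],$$

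whose symmetric multilinear coefficients decay exponentially with the diameter of $\{j_1,\dots,j_m\}$. Equivalently, their Fourier transform $\hat F$ is analytic on the torus $\sum_iq_i\equiv0\pmod{2\pi}$. On a ring, $z$ is a periodic sequence and $j_1$ runs over one period. The density of $F$ at site $j$ consists of the terms with $j_1=j$. The bracket maps $\mathcal P_m\times\mathcal P_l$ into $\mathcal P_{m+l-2}$.

Write $\mathcal L_F=\{\cdot,F\}$ and $\mathcal L=\mathcal L_{H_2}$. On Fourier transforms, $\mathcal L$ acts as a matrix that is analytic in the wave numbers, with eigenvalues $i\sum_l\pm\omega(q_l)$.

Suppose that, as formal series, the operator $F\mapsto F\circ\Phi$ has the form

$$e^{\mathcal L_G}e^{\mathcal L_P},\qquad P=H_2+\dots+H_{m-1},\qquad G=G_m+G_{m+1}+\dots,\tag{13}$$

with $H_l,G_l\in\mathcal P_l$. This holds for $m=3$, with $G=U$.

For any $H_m\in\mathcal P_m$, the operator $Y(s)=e^{s\mathcal L_{P+H_m}}e^{-s\mathcal L_P}$ obeys $Y'=Y\mathcal L_{V(s)}$, where $V(s)=e^{s\mathcal L_P}H_m$. The Magnus expansion gives $Y(1)=e^{\mathcal L_Z}$, with

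$$Z=\frac{e^{\mathcal L}-1}{\mathcal L}H_m+\text{higher degrees}.$$

Replacing $P$ by $P+H_m$ therefore replaces $e^{\mathcal L_G}$ by $e^{\mathcal L_G}e^{-\mathcal L_Z}$, which is a single exponential by the Baker–Campbell–Hausdorff formula. These expansions are finite in each degree, because brackets with terms of degree at least three raise the degree. The term $G_m$ is removed by choosing

$$H_m=\frac{\mathcal L}{e^{\mathcal L}-1}\,G_m.\tag{14}$$

The function $\zeta/(e^\zeta-1)$ is holomorphic for $|\zeta|<2\pi$. By Cauchy's formula, $\hat H_m$ is analytic whenever $m\omega_*<2\pi$. In particular, resonances among the phonons themselves produce no small denominators.

For $\phi_0=0$, only even degrees occur. In all cases we can continue until $G$ starts at degree $k$. Since $P$ is invariant under its own flow, we then have

$$P\circ\Phi-P=R+\text{higher degrees},\qquad R=-\mathcal LG_k.\tag{15}$$

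To obtain a normalizable Gibbs state, we cut off the nonlinear terms. Let $\chi$ be a smooth odd function that equals $s$ on $[-1,1]$ and is constant for $s\ge2$. We define $H$ by replacing each coordinate $s$ with $\delta\chi(s/\delta)$ in the terms of $P$ of degree at least three. The second derivatives of these terms are bounded by $C\delta e^{-c|i-j|}$. For a small fixed $\delta$, it follows that

$$c\le\nabla^2H\le C,\qquad|\partial_i\partial_jH|\le Ce^{-c|i-j|}\tag{16}$$

everywhere, on the infinite lattice and on every ring (with the periodic distance).

Let $W=H\circ\Phi-H$ be the energy absorbed in one period. Near $z=0$ the cutoff is inactive. The functions $W/N$ and $\partial_jW$ then extend holomorphically to a fixed complex polydisc, with bounds independent of $N$. Eq. (15) and the Schwarz lemma give, for $\|z\|_\infty\le a$ and small $a$,

$$|\partial_jW|\le Ca^{k-1},\qquad|W|\le CNa^k,\qquad|W-R|\le CNa^{k+2},\tag{17}$$

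where the last bound assumes $\phi_0=0$.

The same argument on a Euclidean ball gives $|W|\le C\|z\|_2^k$. Thus any orbit with small *total* energy $E$ keeps $H\le2E$ for $cE^{-(k-2)/2}$ kicks. In a long chain at fixed temperature the total energy is large, and a statistical argument is needed.

## 5. Stability of the pre-thermal state

Our strategy is to show that $\mu$ is nearly invariant. Gibbs measures were used to control infinite Hamiltonian systems in Refs. [13, 14]. The Hölder iteration below is of the type used for quasi-invariant measures in Ref. [15].

We need one standard fact, the Bakry–Émery–Herbst inequality [16]. If $\nabla^2H\ge c$ and $F$ has Euclidean Lipschitz constant $\lambda$, then for all real $s$

$$\langle e^{s(F-\langle F\rangle)}\rangle\le e^{Ts^2\lambda^2/2c}.\tag{18}$$

Equipartition gives $\langle z\cdot\nabla H\rangle=2NT$. By Eq. (16) and translation invariance, $\langle|z_j|^2\rangle\le CT$. Eq. (18) then yields $\mu(|z_j|>s\sqrt T)\le Ce^{-cs^2}$.

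Set $\Lambda=\log(1/T)$ and $a=\Lambda\sqrt T$. We call a quantity *negligible* if it is bounded by $Ce^{-c\Lambda^2}$. It remains negligible when multiplied by any fixed power of $1/T$.

Appendix A shows that replacing a larger ring by one of size $N_*=\lceil n\Lambda^2\rceil$ changes $\langle F\rangle_n$ and $\langle F\rangle_0$ negligibly. We may therefore assume $N\le N_*$. The complement of the cube $\mathcal C=\{\|z\|_\infty\le a\}$ then has negligible probability. The relevant small parameter is

$$\gamma=\sqrt N\,T^{(k-2)/2}\Lambda^{k-1}.\tag{19}$$

In the time range of Eq. (7), $n\gamma\le2\Lambda^kT^{3\epsilon/2}\le1$.

Let $w=W/T$. Since $\Phi$ preserves volume, every measurable set $A$ satisfies

$$\mu(\Phi A)=\int_Ae^{-w}\,d\mu.\tag{20}$$

By Eq. (17), $w$ has Lipschitz constant $C\gamma/\sqrt T$ on the convex set $\mathcal C$. Extend it from $\mathcal C$ to a function $\tilde w$ on all of phase space with the same constant. Eq. (18) gives

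$$\langle e^{s\tilde w}\rangle\le e^{s\langle\tilde w\rangle+Cs^2\gamma^2}.$$

The set $\Phi\mathcal C$ contains the cube $\{\|z\|_\infty\le ca\}$, so $\mu(\Phi\mathcal C)\ge e^{-\gamma^2}$ for small $T$. Taking $A=\mathcal C$ and $s=-1$, we obtain $\langle\tilde w\rangle\le C\gamma^2$. For $A\subset\mathcal C$ and $s>1$, Hölder's inequality now yields

$$\mu(A)\le\mu(\Phi A)^{1-1/s}\langle e^{(s-1)\tilde w}\rangle^{1/s}\le e^{Cs\gamma^2}\mu(\Phi A)^{1-1/s}.\tag{21}$$

Let $A_t$ be the set of initial conditions whose orbit first lies outside $\mathcal C$ at time $t$. For $t\ge1$ we have $A_t\subset\mathcal C$ and $\Phi A_t\subset A_{t-1}$. We iterate Eq. (21) with $s=2n$ and use $(1-\frac1{2n})^n\ge\frac12$, finding

$$\mu(A_t)\le e^{Cn^2\gamma^2}\mu(A_0)^{1/2}\qquad(t\le n).$$

Thus, whenever $n\gamma\le1$, the orbit stays in $\mathcal C$ for $n$ kicks except with negligible probability. The same holds backward in time, because $H\circ\Phi^{-1}-H=-W\circ\Phi^{-1}$ obeys the same gradient bound.

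The exceptional orbits do not affect our averages. Since $f$ is bounded, Eq. (2) implies $\|\Phi^nz\|_\infty\le Cn^2(1+\|z\|_\infty)$. By the Cauchy–Schwarz inequality, these orbits contribute negligibly to any observable of polynomial growth.

Finally, Eq. (20) gives, for every $A$,

$$\mu(A)-\mu(\Phi A)\le\mu(A_0)+\langle\max(\tilde w,0)\rangle\le C\gamma.$$

Applying this also to the complement of $A$, and summing over the kicks, we find

$$|\mu(\Phi^{-n}A)-\mu(A)|\le Cn\gamma.\tag{22}$$

On $\mathcal C$ we have $|F|\le Ca^2$. Therefore, up to a negligible term,

$$|\langle F\rangle_n-\langle F\rangle_0|\le Cn\gamma a^2\le C\Lambda^{k+2}T^{1+3\epsilon/2}.$$

This proves Result 1.

## 6. Wave decomposition of the absorbed energy

We now work under the assumptions of Result 2. By Appendix A we may take $N=N_*$. Since $k\ge4$ and $n^2T\le T^{2\epsilon}$, we have $n\gamma\to0$, and the estimates of Sec. 5 apply.

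Golden-rule formulas for driven many-body systems were proposed in Refs. [17, 18]. To derive one with a controlled error, we start from Eq. (20), which is a form of the nonequilibrium work identity [19].

Let $w_n=(H\circ\Phi^n-H)/T$, and let $\mathcal G$ be the set of initial conditions whose orbit stays in $\mathcal C$ up to time $n$. Both $\mu(\mathcal G)$ and $\int_{\mathcal G}e^{-w_n}d\mu=\mu(\Phi^n\mathcal G)$ differ negligibly from one. On $\mathcal G$, Eq. (17) gives $|w_n|\le CnNa^k/T\to0$. Hence, up to negligible terms,

$$\langle w_n\rangle=\int_{\mathcal G}(e^{-w_n}-1+w_n)\,d\mu=\big[\tfrac12+o(1)\big]\int_{\mathcal G}w_n^2\,d\mu.\tag{23}$$

The right-hand side is needed only to leading order, so we can evaluate it on the harmonic motion. The powers of $M$ are uniformly bounded, because $M$ preserves $H_2$. On $\mathcal C$ we have $\|\Phi z-Mz\|_2\le C\sqrt Na^3$. It follows that, on $\mathcal G$,

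$$\|\Phi^tz-M^tz\|_2\le Cn\sqrt Na^3\le a\qquad(t\le n).$$

Define $R^{(n)}=\sum_{t=0}^{n-1}R\circ M^t$. Using Eq. (17) and the bound $\|\nabla R\|_2\le C\sqrt Na^{k-1}$ on $2\mathcal C$, we obtain on $\mathcal G$

$$|Tw_n-R^{(n)}|\le Cn^2Na^{k+2}\le Cn^2T\Lambda^{k+3}\sqrt{nNT^k}=o\big(\sqrt{nNT^k}\big).\tag{24}$$

We can also replace $\mu$ by the Gaussian measure $\mu_2\propto e^{-H_2/T}$. Both measures are concentrated on $\mathcal C$, where $|H-H_2|/T\le CNa^4/T\to0$. Their ratio thus tends to one uniformly on $\mathcal C$, and the complement of $\mathcal G$ is negligible for $\mu_2$ as well. We show below that $\int(R^{(n)})^2d\mu_2$ is of exact order $nNT^k$. Eqs. (23) and (24) then imply

$$\langle e_0\rangle_n-\langle e_0\rangle_0=\frac TN\langle w_n\rangle=\frac{1+o(1)}{2NT}\int(R^{(n)})^2\,d\mu_2.\tag{25}$$

To compute the integral, decompose $G_k$ into Wick-ordered parts of degrees $k,k-2,\dots,0$. The corresponding subspaces of $L^2(\mu_2)$ are orthogonal and invariant under the skew-adjoint operator $\mathcal L$. On an eigenfunction with eigenvalue $i\Omega$, passing from $G_k$ to $R^{(n)}$ multiplies the squared norm by

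$$\Omega^2\mathcal F_n(\Omega),\qquad\mathcal F_n(\Omega)=\frac{\sin^2(n\Omega/2)}{\sin^2(\Omega/2)}.$$

In degrees up to $k-2$ we have $|\Omega|\le(k-2)\omega_*<2\pi$. The multiplier is then bounded uniformly in $n$, and it vanishes on constants. By the Gaussian Poincaré inequality, these parts contribute at most $C\,\mathrm{Var}_{\mu_2}(G_k)\le CNT^k$.

For the part of degree $k$, let $X$ be the set of $(q_1,\dots,q_k)$, each taken modulo $4\pi$, with $\sum_iq_i\in2\pi\mathbb Z$. It consists of two tori, each carrying the measure $d\nu=dq_1\cdots dq_{k-1}/(2\pi)^{k-1}$. On $X$ we define

$$\Omega=\sum_i\omega(q_i),\qquad g=\hat G_k(q_1,\dots,q_k)[u(q_1),\dots,u(q_k)].$$

The covariance of $\mu_2$ is $TB^{-1}$. By Wick's theorem, this part contributes

$$\frac{NT^k}{k!}\,\frac1{N^{k-1}}\sum_{q\in X,\ q_i\in2\pi\mathbb Z/N}|g|^2\,\Omega^2\mathcal F_n(\Omega).\tag{26}$$

The summand is periodic and analytic, and is bounded by $C^n$ in a fixed complex strip. The normalized sum therefore equals the integral over $d\nu$, up to the negligible error $O(C^ne^{-cN})$.

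As $n\to\infty$, the Fejér kernel $\mathcal F_n/n$ tends to $2\pi\sum_l\delta(\Omega-2\pi l)$. The factor $\Omega^2$ removes the peak at zero, and $|\Omega|\le k\omega_*<4\pi$. The remaining peaks, at $\Omega=\pm2\pi$, contribute equally by the symmetry $q\to-q$.

To take this limit, we must check that $\Omega$ has a continuous density near $2\pi$ under $|g|^2d\nu$. At a critical point of $\Omega$ on $X$, all the group velocities

$$\omega'(q_i)=\frac{h\cos(q_i/2)}{\sqrt{1-h^2+h^2\cos^2(q_i/2)}}$$

coincide. This expression is strictly increasing in $\cos(q_i/2)$, so $q_i=\pm q_1$ for every $i$. If in addition $\Omega>(k-2)\omega_*$, all the $q_i$ are equal and lie in $(0,2\pi)$, where $\omega''<0$. Such points are finite in number and are non-degenerate local maxima. By the Morse lemma in dimension $k-1\ge3$, each contributes a continuous density, which vanishes at the critical value with exponent $(k-3)/2$. Regular points contribute a smooth density.

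We conclude that $\int(R^{(n)})^2d\mu_2=[2\Gamma+o(1)]\,nNT^k$, where

$$\Gamma(K)=\frac{(2\pi)^3}{k!}\int_X|g|^2\,\delta(\Omega-2\pi)\,d\nu<\infty.\tag{27}$$

Eq. (8) follows once we show that $\Gamma>0$. The power $T^{k-1}$ agrees with the perturbative counting for $k$-phonon infrared absorption in crystals [20].

## 7. Multi-phonon resonances

We evaluate $g$ at the points of $X$ where $\Omega=2\pi$ and every $q_i$ lies in $(0,2\pi)$. At these points all $k$ phonons have positive frequency. We use the recursive method for tree amplitudes of field theory [21], formulated with nilpotent wave amplitudes [22].

For a set $S$ of phonons, write $q_S=\sum_{i\in S}q_i$ and $\omega_S=\sum_{i\in S}\omega(q_i)$. The function $|\omega|$ is even and $2\pi$-periodic, is strictly concave on $[0,2\pi]$, and vanishes at the endpoints. For $q,q'\in(0,2\pi)$, it follows that

$$|\omega(q+q')|<\omega(q)+\omega(q').$$

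This is immediate from concavity if $q+q'\le2\pi$. Otherwise, apply the same argument to $2\pi-q$ and $2\pi-q'$. By induction, $|\omega(q_S)|<\omega_S$ whenever $|S|\ge2$. The complement of $S$ carries wave number $-q_S$ modulo $2\pi$ and frequency $2\pi-\omega_S$. Hence

$$|\omega(q_S)|<\omega_S<2\pi-|\omega(q_S)|\qquad(2\le|S|\le k-2).\tag{28}$$

Let $S_*=\{1,\dots,k-1\}$, and introduce commuting symbols $\xi_i$, $i\in S_*$, with $\xi_i^2=0$. We solve $\dot z=J\nabla P(z)$ on the infinite lattice in the form

$$z_j(t)=\sum_{\emptyset\ne S\subset S_*}\Big(\prod_{i\in S}\xi_i\Big)z_S\,e^{i(q_Sj+\omega_St)},\qquad z_{\{i\}}=u(q_i).\tag{29}$$

For $|S|\ge2$, the matrix $i\omega_S-J_{q_S}B_{q_S}$ is invertible, so the vectors $z_S=(x_S,y_S)$ are determined recursively. Every formal series terminates on Eq. (29).

According to Eq. (13), $\Phi$ is the time-one flow of $G$ followed by that of $P$. On Eq. (29), the first flow adds only the term $J\nabla G_k$. This term already contains every $\xi_i$, so the second flow acts on it linearly. Therefore

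$$\Phi(z(t))=z(t+1)+MJ\nabla G_k(z(t)).$$

We compare this with $\Phi(z)=M[z+J\nabla U]$. Denoting by $[\,\cdot\,]_S$ the coefficient of the wave labelled by $S$, we find

$$(e^{i\omega_S}-M_{q_S})z_S=M_{q_S}J_{q_S}[\nabla U-\nabla G_k]_S.\tag{30}$$

For $2\le|S|\le k-2$, the term with $G_k$ is absent. Solving for the first component gives

$$x_S=D_S\,[\sin x-x]_S,\qquad D_S=\frac{1-\cos\omega(q_S)}{\cos\omega(q_S)-\cos\omega_S}.\tag{31}$$

By Eq. (28), every denominator is positive, and $D_S\ge0$.

For $S=S_*$, the matrix on the left of Eq. (30) is singular. Let $v=u(-q_k)=\overline{u(q_k)}$. The row vector $v^\dagger B$ is a left eigenvector of $M_{q_S}$ with eigenvalue $e^{-i\omega(q_k)}=e^{i\omega_S}$. It also satisfies $v^\dagger BJ=-i\omega(q_k)v^\dagger$, with $\omega(q_k)\ne0$. Multiplying Eq. (30) by this vector yields $v^\dagger[\nabla G_k]_{S_*}=v^\dagger[\nabla U]_{S_*}$, that is,

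$$g=\sqrt{\rho(q_k)}\,[\sin x-x]_{S_*}.\tag{32}$$

It remains to follow the signs. Expanding the sine gives

$$[\sin x-x]_S=\sum_\Pi(-1)^{(|\Pi|-1)/2}\prod_{S'\in\Pi}x_{S'},$$

where $\Pi$ runs over the partitions of $S$ into an odd number $|\Pi|\ge3$ of blocks. By induction, $x_S=0$ when $|S|$ is even. For odd $|S|$, set

$$x_S=(-1)^{(|S|-1)/2}\,\alpha_S\prod_{i\in S}\sqrt{\rho(q_i)}.$$

The blocks of a partition contribute the sign $(-1)^{(|S|-|\Pi|)/2}$. Together with the sign from the sine, this gives $(-1)^{(|S|-1)/2}$ for *every* partition. The recursion becomes

$$\alpha_{\{i\}}=1,\qquad\beta_S=\sum_\Pi\prod_{S'\in\Pi}\alpha_{S'},\qquad\alpha_S=D_S\beta_S\quad(S\ne S_*).\tag{33}$$

All terms are non-negative, and the partition into single phonons contributes one. Consequently,

$$|g|^2=\beta_{S_*}^2\prod_{i=1}^k\rho(q_i)\ge2^{-k}.\tag{34}$$

The indirect processes always reinforce the direct one.

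To see that such resonant points exist, consider the convex set $q_i\in(0,2\pi)$, $\sum_iq_i=k\pi$. It lies in $X$ because $k$ is even. On this set, $\Omega$ is strictly concave, with maximum $k\omega_*>2\pi$. Its infimum is zero, as one sees by sending half of the $q_i$ to $0$ and the others to $2\pi$. The level set $\Omega=2\pi$ is thus a non-empty regular hypersurface. Eqs. (27) and (34) give $\Gamma>0$.

As $K$ decreases to $K_k$, the entire resonant set shrinks to the point $(\pi,\dots,\pi)$, and the expression in Eq. (34) has a finite positive limit. Near this point,

$$\Omega=k\omega_*-\tfrac14\tan(\omega_*/2)\sum_i(q_i-\pi)^2+\text{quartic terms}.$$

The integral in Eq. (27) is therefore asymptotically proportional to $\Delta^{(k-3)/2}$, where $\Delta=k\omega_*-2\pi$ vanishes linearly in $K-K_k$.

For $k=4$, we have $\beta_{S_*}=1$, $\rho\to2/\pi$ and $\Delta\simeq8(K-\frac12)$. Moreover, $\int\delta(\Omega-2\pi)\,dq_1dq_2dq_3\simeq8\pi\sqrt\Delta$. Hence $\Gamma\simeq16\sqrt\Delta/(3\pi^3)$. This establishes Eq. (9) and completes the proof of Result 2. The square-root onset is consistent with the sharp feature observed at $K=1/2$ in Ref. [4].

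The heating is not an artifact of truncating the effective Hamiltonian. Adding any $H_k\in\mathcal P_k$ changes $G_k$ by $-\frac{e^{\mathcal L}-1}{\mathcal L}H_k$. This change vanishes at $\Omega=2\pi$, so it leaves $\Gamma$ unchanged. In particular, the construction of Sec. 4 cannot be continued to degree $k$.

## 8. Summary and conclusions

We studied a chain of kicked rotors near a stable fixed point, at a finite driving frequency. An effective energy is conserved up to the order at which the drive can create $k$ phonons. Its low-temperature Gibbs state is long-lived, uniformly in the size of the chain. In the untwisted chain, this state absorbs energy at a rate whose exponent and coefficient we determined exactly (Table 1). The activated law (5) therefore does not describe the rate as $T\to0$, although it may remain accurate at the temperatures simulated so far.

| Kick strength | Order $k$ | Heating rate | Lifetime at least | Onset of $\Gamma$ |
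|---|---|---|---|---|
| $1/2<K<1$ | 4 | $T^3$ | $T^{-2/3+\epsilon}$ | $(K-K_4)^{1/2}$ |
| $1/4<K<1/2$ | 6 | $T^5$ | $T^{-4/3+\epsilon}$ | $(K-K_6)^{3/2}$ |
| $(2-\sqrt2)/4<K<1/4$ | 8 | $T^7$ | $T^{-2+\epsilon}$ | $(K-K_8)^{5/2}$ |
| $K_k<K<K_{k-2}$ | $k$ | $T^{k-1}$ | $T^{-(k-2)/3+\epsilon}$ | $(K-K_k)^{(k-3)/2}$ |

*Table 1. Results for the untwisted chain as $T\to0$. For weak kicks, $k\simeq\pi/\sqrt K$.*

The region $K<1/2$, which appeared localized in Ref. [4], thus splits into infinitely many steps with different heating exponents. For $K>1$, where the untwisted chain is unstable, a suitable twist restores a pre-thermal state whose lifetime exceeds any prescribed power of $1/T$.

Three questions remain open:

- The linear growth (8) is proved only for $n\le T^{-1/2+\epsilon}$. Extrapolating it suggests a lifetime of order $T^{-(k-2)}$. Our lower bound reaches one third of this exponent, and we prove no upper bound on the lifetime.
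- Our thermodynamic results concern the Gibbs state (6). We do not show that the zero-momentum ensemble of Ref. [4] relaxes to it. That ensemble is covered only by the finite-energy bound at the end of Sec. 4.
- Our constants depend on $K$ and $\phi_0$, so we make no claim about the limit $K\to0$ at fixed $T$.

## Appendix A. Dependence on the system size

We show that, for rings of sizes $N\ge N'$, for $T\le1$, and for the observables of Result 1,

$$\big|\langle F\rangle_n^{(N)}-\langle F\rangle_n^{(N')}\big|\le C^{n+1}e^{-cN'}.\tag{A1}$$

The right-hand side is negligible for $N'=N_*$. Eq. (A1) also shows that the averages converge as $N\to\infty$. The proof couples two Langevin dynamics, as in Ref. [23].

Regard configurations as periodic sequences on $\mathbb Z$, and set $|z|_*^2=\sum_je^{-2\eta|j|}|z_j|^2$ for a small fixed $\eta>0$. The map $\Phi$ fixes the origin and is globally Lipschitz in this norm. Our observables satisfy

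$$|F(z)-F(z')|\le C(|z|_*+|z'|_*)\,|z-z'|_*.\tag{A2}$$

For $e_0$, this follows from the exponential decay of its coefficients and from the fact that $\chi$ is bounded, Lipschitz and zero at the origin.

On each ring, run the auxiliary process $dz_j=-\partial_jH\,dt+\sqrt{2T}\,db_j$, starting from its stationary measure (6). Use the same Brownian motions $b_j$ for both rings on an interval $I$ of $N'$ sites centered at the origin. For $j\in I$, the difference $r=z-z'$ obeys

$$\dot r_j=-\sum_{i\in\mathbb Z}Q_{ji}r_i,$$

where $Q$ is the infinite-lattice Hessian of $H$, averaged along the segment from $z'$ to $z$. It satisfies Eq. (16).

Put $\zeta_j=e^{-\eta|j|}r_j$. Conjugating $Q$ with this weight changes it by $O(\eta)$ in operator norm. For small $\eta$, the parts of $\zeta$ inside and outside $I$ therefore satisfy

$$\frac d{dt}\|\zeta_{\rm in}\|_2^2\le-c\|\zeta_{\rm in}\|_2^2+C\|\zeta_{\rm out}\|_2^2.$$

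By stationarity and $\langle|z_j|^2\rangle\le CT$, the mean of $\|\zeta_{\rm out}\|_2^2$ is at most $Ce^{-\eta N'}$ at all times. For large $t$, we thus obtain a coupling of the two Gibbs measures in which the mean of $|z-z'|_*^2$ is at most $Ce^{-\eta N'}$. Applying $\Phi^n$, Eq. (A2) and the Cauchy–Schwarz inequality proves Eq. (A1).
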